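# Weighted Completion Time on Unrelated Machines via Pairing and Resampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Im and Shadloo (SODA 2020) that total weighted completion time on unrelated machines has a randomized 1.488-approximation. Our algorithm rounds independently, pairs up some jobs that landed on the same machine, and lets each job draw again with probability 1/2, exactly one job from each pair. One identity gives all the correlations we need, and the ratio follows by completing a square. The proof uses no iterative rounding, geometric classes, concentration bounds or computer calculation. It also covers machine-dependent weights.

## 1 Introduction

In the problem $R||\sum_j w_jC_j$, a set $\mathcal J$ of $n$ jobs must be scheduled without preemption on a set $\mathcal M$ of $m$ machines. Job $j$ has size $p_{ij}$ on machine $i$, and the goal is to minimize the weighted sum of completion times. We allow the weight $w_{ij}$ to depend on the machine as well. Once the jobs are assigned, it is optimal for machine $i$ to use *Smith order*, that is, non-increasing order of $w_{ij}/p_{ij}$ [15].

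Independent rounding gives a 1.5-approximation [13, 14] and cannot do better. Bansal, Srinivasan and Svensson [1] were the first to beat this ratio, using a semidefinite program (SDP) and a rounding with *strong negative correlation*. Li [11] improved their ratio to $1.5-1/6000$, and Im and Shadloo [10] reached 1.488.

Better ratios are now known, but their proofs remain substantial. The 1.45-approximation of Im and Li [9] and the 1.398-approximation of Harris [5] combine a dependent rounding scheme with randomly shifted geometric classes and numerical analysis. Li [12] obtained $1.36+\epsilon$ by iterative rounding, and Tong and Xu [16] sharpened this to $1.3168+\epsilon$. These last two proofs are computer-assisted and require machine-independent weights. Our aim is a proof of the 1.488 bound that can be checked by hand in one sitting.

### 1.1 Our Results

**Theorem 1.1.** *The problem $R||\sum_j w_jC_j$ has a randomized polynomial-time 1.488-approximation, even with machine-dependent weights.*

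The proof uses the following rounding theorem.

**Theorem 1.2.** *Let $x\in[0,1]^{\mathcal M\times\mathcal J}$ satisfy $\sum_i x_{ij}=1$ for every job $j$. For each machine $i$, let $\mathcal L_i$ be any ordered list of distinct jobs. In polynomial time we can sample $X\in\{0,1\}^{\mathcal M\times\mathcal J}$ with the following properties.*

1. *(Feasibility) $\sum_i X_{ij}=1$ for every $j$.*
2. *(Marginals) $\mathbb E[X_{ij}]=x_{ij}$ for all $i,j$.*
3. *(Negative Correlation) $\operatorname{Cov}(X_{ij},X_{ik})\le0$ for all $i$ and all $j\ne k$.*
4. *(Strong Negative Correlation) If $j$ precedes $k$ in $\mathcal L_i$, then*
$$\operatorname{Cov}(X_{ij},X_{ik})\le-\frac18\,x_{ij}x_{ik}\prod_{\ell\in\mathcal L_i[j,k]}(1-x_{i\ell}),$$
*where $\mathcal L_i[j,k]$ is the part of the list from $j$ to $k$, both included.*

This theorem takes the place of the rounding theorem of [10], which we neither use nor reprove. That theorem gives stronger correlations for small $x_{ij}$, but only inside groups of total fractional mass at most one. Our lists have no capacity constraint, so one list per machine suffices.

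### 1.2 Our Techniques

We start with the earlier work closest to our rounding.

**Two Candidates per Job [9].** Building on online correlated selection [3], Im and Li let each job choose two candidates, and then pair candidate edges within groups. A job can belong to two pairs, so the pairs link up into paths and cycles. These must be cut into short segments to avoid positive correlations. We borrow the two candidates, the pairing, and the random choice between odd and even positions. The underlying exchange along a path of four edges goes back to [1].

**Correlation Along a List [8].** For online allocation, Huang, Patton, Yang and Zhao use correlated exponential clocks to get covariance savings that decay with distance and need no groups. Property 4 is a bound of this kind. Our rule for choosing the lists also has an online relative: Borst and Kashaev [2] correlate jobs whose size is comparable to a measure of the current load.

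**Our Approach: Pairing and Resampling.** We pair jobs by their *first* candidate only, and use a fresh independent sample as the second. The pairs are then disjoint, so there are no paths or cycles to cut. Two paired jobs start on the same machine, and this alone makes their covariance non-positive on every machine.

### 1.3 Applying Theorem 1.2 to Scheduling

Fix a Smith order $\preceq_i$ on each machine, breaking ties arbitrarily. We use the SDP of [1]. It has a vector $x_i=(x_{ij})_j$ and a symmetric $n\times n$ matrix $Y^i$ for each machine $i$:

$$
\begin{aligned}
\min\quad&\sum_i\sum_j\sum_{k\preceq_i j}w_{ij}\,p_{ik}\,Y^i_{jk}\\
\text{s.t.}\quad&\sum_i x_{ij}=1&&\forall j,\\
&Y^i_{jj}=x_{ij},\qquad Y^i_{jk}\ge0&&\forall i,j,k,\\
&\begin{pmatrix}1&x_i^{\mathsf T}\\x_i&Y^i\end{pmatrix}\succeq0&&\forall i.
\end{aligned}
$$

An integral assignment with $Y^i=x_ix_i^{\mathsf T}$ is feasible, and its objective value is its cost. So the SDP optimum is at most the optimal cost $\mathrm{OPT}$. By the Schur complement, the last constraint says that $z^{\mathsf T}Y^iz\ge(z^{\mathsf T}x_i)^2$ for every vector $z$.

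As in [1], the analysis reduces to bounding the variance of the load in each prefix of the Smith order. We list a job if it is big compared with the fractional load of the jobs listed before it. Unlisted jobs then contribute little variance. For listed jobs the product in Property 4 telescopes, and the variance drops by a constant times the square of their fractional load.

### 1.4 Other Related Work

Harris, Li, Raju and Valieva [7] slightly improve the ratio of [5] using Dirichlet random variables. Harris [6] studies how much negative correlation can be guaranteed uniformly over all values of $x_{ij}$.

### 1.5 Organization

Section 2 describes the rounding procedure, and Section 3 proves Theorem 1.2. Section 4 gives the scheduling algorithm, and Section 5 proves Theorem 1.1.

## 2 Rounding by Pairing and Resampling

To *draw* a machine for job $j$ means to choose machine $i$ with probability $x_{ij}$. All draws and coins below are independent.

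1. **Draw.** Each job $j$ draws a tentative machine $T_j$.
2. **Pair.** On each machine $i$, let $j_1,j_2,\dots$ be the jobs of $\mathcal L_i$ whose tentative machine is $i$, in list order. By a fair coin, form either the pairs $\{j_1,j_2\},\{j_3,j_4\},\dots$ or the pairs $\{j_2,j_3\},\{j_4,j_5\},\dots$. All remaining jobs, listed or not, are unpaired.
3. **Evict.** From each pair, evict exactly one job, chosen by a fair coin. Evict each unpaired job with probability $1/2$.
4. **Redraw.** Each evicted job draws again and is assigned to the machine drawn. Every other job $j$ is assigned to $T_j$.

Let $X_{ij}$ indicate that job $j$ is assigned to machine $i$.

## 3 Proof of Theorem 1.2

Fix a machine $i$. Let $K_j$ indicate that $j$ is not evicted, and put $D_j=\mathbf 1[T_j=i]-x_{ij}$. The variables $D_j$ are independent and have mean zero. Given Steps 1–3, the jobs are assigned independently, and

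$$\mathbb E[X_{ij}-x_{ij}\mid\text{Steps 1–3}]=K_jD_j.\tag{1}$$

### 3.1 First and Second Properties and Running Time

Feasibility and the running time are clear. Given Steps 1–2, each $K_j$ has mean $1/2$. So (1) gives $\mathbb E[X_{ij}]-x_{ij}=\frac12\mathbb E[D_j]=0$.

### 3.2 Third and Fourth Properties

Let $j\ne k$. Given Steps 1–2, the mean of $K_jK_k$ is $0$ if $\{j,k\}$ is a pair and $1/4$ otherwise. By (1) and conditional independence,

$$
\begin{aligned}
\operatorname{Cov}(X_{ij},X_{ik})=\mathbb E[K_jK_kD_jD_k]
&=\tfrac14\,\mathbb E\big[D_jD_k\,\mathbf 1[\{j,k\}\text{ is not a pair}]\big]\\
&=-\tfrac14\,\mathbb E\big[D_jD_k\,\mathbf 1[\{j,k\}\text{ is a pair}]\big],
\end{aligned}\tag{2}
$$

where the last step uses $\mathbb E[D_jD_k]=0$.

If $\{j,k\}$ is a pair, then $T_j=T_k$. The product $D_jD_k$ equals $(1-x_{ij})(1-x_{ik})$ if this common machine is $i$, and $x_{ij}x_{ik}$ otherwise. Both values are non-negative, so (2) gives the third property.

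Now let $j$ precede $k$ in $\mathcal L_i$. They are paired on machine $i$ exactly when both draw $i$ in Step 1, no job between them in $\mathcal L_i$ does, and the coin of machine $i$ picks the right parity. This has probability

$$\frac12\,x_{ij}x_{ik}\prod_{\ell\in\mathcal L_i[j,k]\setminus\{j,k\}}(1-x_{i\ell}).$$

Keeping only this event in (2) gives the fourth property. ∎

## 4 Unrelated Machines Scheduling: Algorithm

We may assume that all sizes and weights are positive integers. Indeed, a job with size or weight zero on some machine can be run first or last there at no cost, and the remaining data can be scaled. We also assume $m\ge2$, since Smith order solves the case $m=1$.

First compute a feasible SDP solution of value at most $\mathrm{OPT}+0.002\le1.002\,\mathrm{OPT}$. The ellipsoid method [4] does this in polynomial time: the feasible region lies in the unit cube, and the point $x_{ij}=1/m$, $Y^i_{jk}=1/m^2$ $(j\neq k)$ satisfies the inequality and semidefinite constraints with inverse-polynomial slack.

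**Definition 4.1.** The *volume* of job $j$ on machine $i$ is $x_{ij}p_{ij}$. Scan the jobs in the order $\preceq_i$. Job $j$ is *big* on $i$ if $(1-x_{ij})p_{ij}$ is at least the total volume on $i$ of the big jobs before it. Otherwise it is *small* on $i$.

Let $\mathcal L_i$ list the big jobs on machine $i$ in the order $\preceq_i$. Assign the jobs by Theorem 1.2, and process the jobs on each machine $i$ in the order $\preceq_i$.

## 5 Unrelated Machines Scheduling: Analysis

Fix a machine $i$, drop it from the notation, and number the jobs $1,\dots,n$ in its Smith order. For each $h\le n$, define

$$P_h=\sum_{j\le h}p_jX_j,\qquad Q_h=\sum_{j\le h}x_jp_j^2,\qquad Z_h=\sum_{j,k\le h}p_jp_kY_{jk}.$$

Theorem 1.1 reduces to the following lemma.

**Lemma 5.1.** *For every $h$, we have $\mathbb E[P_h^2]+Q_h\le1.485\,(Z_h+Q_h)$.*

To see the reduction, which is from [1], let $\delta_h=w_h/p_h-w_{h+1}/p_{h+1}\ge0$ for $h<n$, and let $\delta_n=w_n/p_n$. Since $w_j=p_j\sum_{h\ge j}\delta_h$, every symmetric matrix $M$ satisfies

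$$\sum_j\sum_{k\le j}w_jp_kM_{jk}=\sum_h\frac{\delta_h}2\Big(\sum_{j,k\le h}p_jp_kM_{jk}+\sum_{j\le h}p_j^2M_{jj}\Big).$$

Taking $M_{jk}=\mathbb E[X_jX_k]$ shows that the expected cost on this machine is $\sum_h\frac{\delta_h}2(\mathbb E[P_h^2]+Q_h)$. Taking $M=Y$ shows that its share of the SDP value is $\sum_h\frac{\delta_h}2(Z_h+Q_h)$. Applying Lemma 5.1 and summing over machines, the expected cost is at most

$$1.485\cdot1.002\,\mathrm{OPT}<1.488\,\mathrm{OPT},$$

as Theorem 1.1 claims.

### 5.1 Proof of Lemma 5.1

Fix $h$ and drop this subscript too. Split $\{1,\dots,h\}$ into the set $B$ of big jobs and the set $S$ of small jobs. Write $v_j=x_jp_j$ and

$$b=\sum_{j\in B}v_j,\qquad s=\sum_{j\in S}v_j,\qquad Q_B=\sum_{j\in B}x_jp_j^2,\qquad Q_S=\sum_{j\in S}x_jp_j^2.$$

Then $\mathbb E[P]=b+s$ and $Q=Q_B+Q_S$. We need one bound for the algorithm and one for the SDP. Both are proved below.

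**Lemma 5.2.** $\operatorname{Var}(P)\le Q_B-b^2/24+\min\{Q_S,\,bs\}$.

**Lemma 5.3.** $1.485\,Z\ge0.97\,b^2+2.4\,bs+1.485\,s^2+0.515\,Q_B$.

Since $\min\{Q_S,bs\}\le0.485\,Q_S+0.515\,bs$, these lemmas give

$$
\begin{aligned}
\mathbb E[P^2]+Q&\le(b+s)^2-b^2/24+0.515\,bs+2Q_B+1.485\,Q_S,\\
1.485\,(Z+Q)&\ge0.97\,b^2+2.4\,bs+1.485\,s^2+2Q_B+1.485\,Q_S.
\end{aligned}
$$

The second right-hand side minus the first is

$$\Big(\frac1{24}-0.03\Big)b^2-0.115\,bs+0.485\,s^2\ \ge\ 0.01\,b^2-0.12\,bs+0.36\,s^2=(0.1\,b-0.6\,s)^2\ \ge\ 0,$$

where the first inequality holds term by term. This proves Lemma 5.1. ∎

### 5.2 Proof of Lemma 5.2

Let $b_j$ be the total volume of the big jobs among $1,\dots,j$, with $b_0=0$. Job $j$ is big exactly when $(1-x_j)p_j\ge b_{j-1}$. We bound the two sums in

$$\operatorname{Var}(P)=\sum_{j\le h}x_j(1-x_j)p_j^2+2\sum_{j<k\le h}p_jp_k\operatorname{Cov}(X_j,X_k).$$

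**The first sum.** The big jobs contribute $Q_B-\sum_{j\in B}v_j^2$. The small jobs contribute at most $Q_S$. They also contribute at most $bs$, because $(1-x_j)p_j<b_{j-1}\le b$ for $j\in S$.

**The second sum.** Every term is non-positive by Property 3. This already proves the lemma if $b=0$, so assume $b>0$. Every big job $\ell$ satisfies

$$(1-x_\ell)\,b_\ell=(1-x_\ell)\,b_{\ell-1}+x_\ell(1-x_\ell)p_\ell\ \ge\ b_{\ell-1},$$

while $b_\ell=b_{\ell-1}$ for small $\ell$. For $j<k$ in $B$, chaining these relations from $\ell=k$ down to $\ell=j$ gives

$$b\prod_{\ell\in B,\ j\le\ell\le k}(1-x_\ell)\ \ge\ b_k\prod_{\ell\in B,\ j\le\ell\le k}(1-x_\ell)\ \ge\ b_{j-1}.$$

By Property 4, $p_jp_k\operatorname{Cov}(X_j,X_k)\le-b_{j-1}v_jv_k/(8b)$. So the second sum is at most $-e_3/(4b)$, where

$$e_3=\sum_{\substack{j,k\in B\\j<k}}b_{j-1}v_jv_k=\sum_{\substack{g,j,k\in B\\g<j<k}}v_gv_jv_k.$$

**Combining the two.** We have shown that

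$$\operatorname{Var}(P)\le Q_B+\min\{Q_S,bs\}-\Big(\sum_{j\in B}v_j^2+\frac{e_3}{4b}\Big).$$

In the expansion of $b^3=(\sum_{j\in B}v_j)^3$, the terms with three distinct indices sum to $6e_3$. The terms with a repeated index sum to at most $3b\sum_{j\in B}v_j^2$. Dividing by $24b$ gives

$$\frac{b^2}{24}\le\frac18\sum_{j\in B}v_j^2+\frac{e_3}{4b},$$

and the lemma follows. ∎

### 5.3 Proof of Lemma 5.3

This is a weighted form of the SDP lower bound of [1], of the kind used by Harris [5]. Define a vector $z$ by

$$z_j=\sqrt{0.97}\,p_j\quad(j\in B),\qquad z_j=\sqrt{1.485}\,p_j\quad(j\in S),\qquad z_j=0\quad(j>h).$$

For $j,k\le h$, the number $1.485\,p_jp_k-z_jz_k$ is non-negative, and it equals $0.515\,p_j^2$ when $j=k\in B$. Since $Y$ has non-negative entries and $Y_{jj}=x_j$,

$$1.485\,Z-z^{\mathsf T}Yz\ \ge\ 0.515\,Q_B.$$

The semidefinite constraint gives

$$z^{\mathsf T}Yz\ \ge\ (z^{\mathsf T}x)^2=\big(\sqrt{0.97}\,b+\sqrt{1.485}\,s\big)^2\ \ge\ 0.97\,b^2+2.4\,bs+1.485\,s^2,$$

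because $0.97\cdot1.485=1.44045>1.2^2$. Adding the two inequalities proves the lemma, and with it Theorem 1.1. ∎
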